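\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Branching random walk with selection at critical rate:\\
a proof by one-generation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the branching random walk in which only the $\exp(an^{1/3})$
rightmost individuals of generation $n$ are allowed to reproduce. Mallein
found the almost sure asymptotics of its two extremal positions through a
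comparison with killed branching random walks. We give a short
self-contained proof of this theorem, under the same assumptions. The proof
follows the sum of a test function over the selected population from one
generation to the next. Its main tools are Taylor's formula, Chebyshev's
inequality and the Borel--Cantelli lemma.
\end{abstract}

\section{Introduction}

Let $L$ be a point process on $\R$. The branching random walk driven by $L$
starts from one individual at the origin. To pass from a generation to the
next, each individual $u$, with position $V(u)$, is replaced by children at
the positions $V(u)+\ell$, $\ell\in L_u$, where the $L_u$ are independent
copies of $L$. Points are counted with multiplicity, and $\#L$ may be
infinite.

Three assumptions are in force throughout. Every individual has a child, and
the process is supercritical:
\begin{equation}\label{eq:rep}
  \P(\#L=0)=0 \quad\text{and}\quad \E[\#L]>1.
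\end{equation}
The walk is in the boundary case \cite{BK05}, with finite variance:
\begin{equation}\label{eq:crit}
  \E\Big[\sum_{\ell\in L}e^\ell\Big]=1,\qquad
  \E\Big[\sum_{\ell\in L}\ell e^\ell\Big]=0,\qquad
  \sigma^2:=\E\Big[\sum_{\ell\in L}\ell^2e^\ell\Big]<\infty.
\end{equation}
These two conditions force $\sigma>0$. Finally,
\begin{equation}\label{eq:int}
  \E\Big[\sum_{\ell\in L}e^\ell
  \Big(\log\sum_{\ell'\in L}e^{\ell'-\ell}\Big)^2\Big]<\infty.
\end{equation}
Without selection, and under slightly stronger hypotheses, the maximal
position at time $n$ is $-\frac32\log n$ up to tight fluctuations
\cite{Aid13}.

Brunet and Derrida \cite{BD97} considered the effect of keeping only the $N$
rightmost individuals in each generation. In the present normalisation, they
predicted a speed equivalent to $-\pi^2\sigma^2/(2(\log N)^2)$ as
$N\to\infty$. B\'erard and Gou\'er\'e \cite{BG10} proved this for binary
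branching and steps with exponential moments.

Mallein \cite{Mal17} let the size of the population grow with time. Fix
$a>0$ and put
\[
  h_n=an^{1/3},\qquad \phi(n)=\lfloor e^{h_n}\rfloor .
\]
Let $\T_0$ consist of the initial individual. Let $\T_{n+1}$ consist of the
$\phi(n+1)$ rightmost children of the individuals of $\T_n$, or of all these
children if there are fewer. This makes sense because, by \eqref{eq:crit},
$L$ has finitely many points in each half-line $[x,\infty)$. Ties are broken
by any rule that does not look at later generations. We write
\[
  M_n=\max_{u\in\T_n}V(u)\quad\text{and}\quad m_n=\min_{u\in\T_n}V(u).
\]
Our aim is a simple proof of the main result of \cite{Mal17}.\footnote{In
the arXiv text of \cite[Theorem 1.1]{Mal17}, the formula for $m_n$ has a
stray factor $n^{1/3}$ inside the parentheses. We state the formula that is
proved there.}

\begin{theorem}[Mallein \cite{Mal17}]\label{thm:main}
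Under \eqref{eq:rep}, \eqref{eq:crit} and \eqref{eq:int}, almost surely,
\[
  \lim_{n\to\infty}\frac{M_n}{n^{1/3}}=-\frac{3\pi^2\sigma^2}{2a^2}
  \qquad\text{and}\qquad
  \lim_{n\to\infty}\frac{m_n}{n^{1/3}}=-\frac{3\pi^2\sigma^2}{2a^2}-a.
\]
\end{theorem}

The only earlier proof that we know of is the original one. It extends the
small deviation theorem of Mogul'ski\u{\i} \cite{Mog74}, and combines it
with the spinal decomposition \cite{Lyo97} to estimate two moments of the
number of lineages that stay between two curves. This describes the
branching random walk killed below a curve. The monotone coupling of
\cite{BG10} transfers the description to the process with selection, and an
iteration over geometric time scales concludes.

None of these steps is needed below, and we never follow a lineage for more
than one generation. We sum a test function of the form
$e^x\times(\text{a slowly varying cosine})$ over the selected population
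itself. Selection enters through two observations.
\begin{itemize}
\item There are at most $e^{h_n}$ individuals. For $r>1$, those lying more
than $rh_n$ behind a point $g$ therefore contribute at most $e^{-(r-1)h_n}$
to $\sum e^{V(u)-g}$, and this is summable in $n$. For an upper bound, the
test function only has to decrease in mean on a window of length $rh_n$.
\item If a non-decreasing test function takes no value in $(0,1/N)$, keeping
the $N$ rightmost individuals cannot bring its sum from at least $1$ to less
than $1$. If the function is also uniformly small, reproduction is handled
by Chebyshev's inequality. For a lower bound, these two constraints leave
room for a window of length almost $h_n$.
\end{itemize}
In both cases the resulting displacement at step $n$ is close to
$-\pi^2\sigma^2/(2h_n^2)$.

Several ingredients have precedents. The window of length $\log N$ and the
shape of the test function come from the cutoff heuristic of \cite{BD97}.
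B\'erard \cite{Ber08} used a comparison with a cutoff dynamics to obtain the
order $(\log N)^{-2}$ for Bernoulli steps. Sums of an exponential times a
sine are a standard tool for branching Brownian motion with absorption; see
Berestycki, Berestycki and Schweinsberg \cite{BBS13,BBS14}. Sub- and
supersolutions of this shape, made constant on the right, were used by
B\'erard and Gou\'er\'e \cite{BG11}, after Mueller, Mytnik and Quastel
\cite{MMQ11}, for the survival probability of a killed walk with bounded
steps. Finally, the two observations above are one-generation counterparts
of arguments on long paths in \cite[Sections 5 and 6]{BG10}, the first of
which goes back to Pemantle \cite{Pem09}.

We use the notation $\kappa=\pi^2\sigma^2/2$ and $\gamma=3\kappa/a^2$, and
the elementary estimates
\begin{equation}\label{eq:h}
  h_{n+1}-h_n=O(h_n^{-2}),\qquad
  \sum_{k=1}^nh_k^{-2}\sim\frac{3}{a^2}\,n^{1/3}.
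\end{equation}
The $\sigma$-field $\calF_n$ records the process up to the choice of $\T_n$.
Given $\calF_n$, the $(L_u,u\in\T_n)$ are independent copies of $L$.
Positive constants $c,C$ may depend on the law of $L$, on $a$ and on
parameters that have been fixed, but not on times, positions or intervals.

Section~\ref{sec:lemmas} constructs the test functions and bounds the size
of the population. Section~\ref{sec:upper} gives the upper bound.
Section~\ref{sec:lower} gives the lower bound, locates the individuals of
every rank, and ends with the proof of Theorem~\ref{thm:main}.

\section{Two preliminary lemmas}\label{sec:lemmas}

\subsection{Test functions and their mean after one generation}

A \emph{profile} is a smooth function $s:\R\to(-\infty,1]$ whose derivative
has compact support. For an interval $I=[p,p+w]$ of length $|I|=w>0$, we set
\[
  s_I(x)=e^x\,s\Big(\frac{x-p}{w}\Big),\qquad x\in\R,
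\]
so that $s_I(x)\le e^x$. An interval $J$ is \emph{close to} $I$ if each of
its endpoints is within $|I|^{-3/2}$ of the corresponding endpoint of $I$.

\begin{lemma}\label{lem:test}
For each positive $\lambda\ne\kappa$, there is a profile $s$ with the
following properties. The inequalities hold for every long enough interval
$I$, every $J$ close to $I$ and every $x\in I$, with $v=\lambda|I|^{-2}$.
\begin{enumerate}
\item[(i)] If $\lambda<\kappa$, then $\inf_\R s>0$ and
\[
  \E\Big[\sum_{\ell\in L}s_J(x+\ell+v)\Big]\le s_I(x).
\]
\item[(ii)] If $\lambda>\kappa$, then $s$ has compact support, $s>0$ on
$(0,1)$, $s\le0$ elsewhere, and
\[
  \E\Big[\sum_{\ell\in L}s_J(x+\ell+v)\Big]\ge s_I(x)+c\,e^x|I|^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:crit}, the formula $\E[f(X)]=\E[\sum_{\ell\in L}e^\ell f(\ell)]$
defines the law of a centred random variable $X$ of variance $\sigma^2$. Let
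$s$ be any profile. Write $I=[p,p+w]$ and $J=[p_1,p_1+w_1]$, and put
\[
  t=\frac{x-p}{w}\in[0,1],\qquad t_1=\frac{x+v-p_1}{w_1}=t+O(w^{-5/2}).
\]
The expectation in the statement equals $e^{x+v}\,\E[s(t_1+X/w_1)]$. As $s''$
is bounded and Lipschitz,
\[
  \big|s(t_1+y)-s(t_1)-ys'(t_1)-\tfrac12y^2s''(t_1)\big|
  \le Cy^2(1\wedge|y|),\qquad y\in\R.
\]
Take $y=X/w_1$, and note that $\E[X^2(1\wedge|X/w_1|)]\to0$ as $w\to\infty$,
by dominated convergence. Using also $w_1\sim w$ and
$e^v=1+\lambda w^{-2}+o(w^{-2})$, we get
\begin{equation}\label{eq:taylor}
  \E\Big[\sum_{\ell\in L}s_J(x+\ell+v)\Big]
  =s_I(x)+\frac{e^x}{w^2}\Big(\frac{\sigma^2}{2}s''(t)+\lambda s(t)+o(1)\Big)
\end{equation}
as $w\to\infty$, uniformly in $p$, $J$ and $x$. It remains to choose $s$ so
that $\frac{\sigma^2}{2}s''+\lambda s$ has the right strict sign on $[0,1]$.
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$, and supported in a
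neighbourhood of $[0,1]$ that is small enough in terms of the number
$\theta$ below.

If $\lambda<\kappa$, pick $\theta\in(0,\pi)$ with
$\sigma^2\theta^2/2>\lambda$, and set
\[
  s(t)=\chi(t)\cos\big(\theta(t-\tfrac12)\big)+1-\chi(t).
\]
Then $\inf s>0$, and
$\frac{\sigma^2}{2}s''+\lambda s=(\lambda-\frac{\sigma^2\theta^2}{2})s<0$ on
$[0,1]$.

If $\lambda>\kappa$, pick $\theta\in(\pi,2\pi)$ with
$\sigma^2\theta^2/2\le\lambda$, and set
\[
  s(t)=\tfrac12\chi(t)\Big(\cos\big(\theta(t-\tfrac12)\big)
  -\cos\tfrac\theta2\Big).
\]
This function has the required signs, and
$\frac{\sigma^2}{2}s''+\lambda s\ge-\frac{\sigma^2\theta^2}{4}\cos\frac\theta2>0$
on $[0,1]$.
\end{proof}

\subsection{A lower bound for the size of the population}

The next estimate serves only to start the argument of
Section~\ref{sec:lower}.

\begin{lemma}\label{lem:size}
Almost surely, $\#\T_n\ge\phi(n)/n^2$ for all large $n$.
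\end{lemma}

\begin{proof}
Let $N_n=\#\T_n\ge1$, and let $q=\E[1/\#L]$, which is less than $1$ by
\eqref{eq:rep}. We have $N_{n+1}=\phi(n+1)\wedge\sum_{u\in\T_n}\#L_u$. The
inequality between harmonic and arithmetic means gives
\[
  \frac1{N_{n+1}}\le\frac1{\phi(n+1)}+\frac1{N_n^2}\sum_{u\in\T_n}\frac1{\#L_u}.
\]
Hence $x_n=\E[\phi(n)/N_n]$ satisfies
$x_{n+1}\le1+q\frac{\phi(n+1)}{\phi(n)}x_n$. Since $\phi(n+1)/\phi(n)\to1$,
the sequence $(x_n)$ is bounded. Thus $\P(N_n<\phi(n)/n^2)\le C/n^2$, and the
Borel--Cantelli lemma applies.
\end{proof}

\section{Upper bound for the branching random walk with selection}
\label{sec:upper}

In this section we bound $W_n=\sum_{u\in\T_n}e^{V(u)}$, which controls both
extremal positions from above. Selection only removes terms from this sum,
so $\E[W_n]\le1$ by \eqref{eq:crit}.

\begin{proposition}\label{prop:upper}
Almost surely, $\limsup_{n\to\infty}n^{-1/3}\log W_n\le-\gamma$.
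\end{proposition}

\begin{proof}
Fix $\lambda\in(0,\kappa)$ and $r>1$. Let $s$ be the profile of
Lemma~\ref{lem:test}(i), and set
\[
  \delta=\inf s>0,\qquad I_n=[-rh_n,0],\qquad v_n=\lambda(rh_n)^{-2}.
\]
By \eqref{eq:h}, $I_{n+1}$ is close to $I_n$ for large $n$. Take $j$ so
large that, for all $n\ge j$, the lemma applies to this pair and
$e^{v_n}\le2$. For $n\ge j$ define
\[
  g_n=j-\sum_{k=j}^{n-1}v_k,\qquad Z_n=\sum_{u\in\T_n}s_{I_n}(V(u)-g_n),
\]
so that $\delta e^{-g_n}W_n\le Z_n\le e^{-g_n}W_n$. Let
$\tau=\inf\{n\ge j:Z_n\ge\delta\}$.

On $\{\tau>n\}$ we have $W_n<e^{g_n}$, hence $x=V(u)-g_n$ is negative for
every $u\in\T_n$. The children of $u$ contribute at most
$\sum_{\ell\in L_u}s_{I_{n+1}}(x+\ell+v_n)$ to $Z_{n+1}$. If $x\in I_n$, the
conditional mean of this sum is at most $s_{I_n}(x)$, by
Lemma~\ref{lem:test}(i). If $x<-rh_n$, it is at most
$e^{x+v_n}\le2e^{-rh_n}$. As $\#\T_n\le e^{h_n}$,
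\[
  \E[Z_{n+1}\mid\calF_n]\le Z_n+2e^{-(r-1)h_n}\qquad\text{on }\{\tau>n\}.
\]
Since $\E[Z_j]\le e^{-j}$, it follows that for all $n\ge j$,
\[
  \delta\,\P(\tau\le n)\le\E[Z_{n\wedge\tau}]
  \le e^{-j}+2\sum_{k\ge j}e^{-(r-1)h_k}.
\]
So $\P(\tau=\infty)\to1$ as $j\to\infty$. On $\{\tau=\infty\}$ we have
$\log W_n<g_n$ for all $n\ge j$, and \eqref{eq:h} gives
\[
  \limsup_{n\to\infty}n^{-1/3}\log W_n\le-\frac{3\lambda}{r^2a^2}.
\]
This last event does not depend on $j$, so it has probability one. Let
$r\to1$ and $\lambda\to\kappa$.
\end{proof}

\section{Asymptotic positions in the branching random walk with selection}
\label{sec:lower}

For real $j\ge1$, let $Q_n(j)$ be the position of the $\lceil j\rceil$-th
rightmost individual of $\T_n$, with $Q_n(j)=-\infty$ if $\#\T_n<j$. We prove
the following result, whose two extreme cases make up
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ranks}
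For every $\beta\in[0,1]$, almost surely,
\[
  \lim_{n\to\infty}n^{-1/3}Q_n\big(\phi(n)^\beta\big)=-\gamma-\beta a.
\]
\end{theorem}

\subsection{One step of branching and selection}

A \emph{weight} is a non-decreasing right-continuous function
$\psi:\R\to[0,\infty)$ that vanishes near $-\infty$. We measure the location
of the population by
\[
  G_k(\psi)=\sup\Big\{y\in\R:\sum_{u\in\T_k}\psi(V(u)-y)\ge1\Big\}
  \in[-\infty,\infty).
\]
By right-continuity, the supremum is attained when it is finite. All our
lower bounds come from the next lemma.

\begin{lemma}\label{lem:step}
Let $\psi,\tilde\psi$ be weights, $k\ge0$, $v\in\R$ and $b,\eta>0$. Put
$\psi^\circ=\tilde\psi\,\ind{\tilde\psi\ge1/\phi(k+1)}$, and suppose that
\begin{equation}\label{eq:sub}
  \E\Big[b\wedge\sum_{\ell\in L}\psi^\circ(x+\ell+v)\Big]\ge(1+\eta)\psi(x)
  \qquad\text{for all }x\in\R.
\end{equation}
Then $\P\big(G_{k+1}(\tilde\psi)<G_k(\psi)-v\big)\le b(1+\eta)/\eta^2$.
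\end{lemma}

\begin{proof}
We condition on $\calF_k$, and may assume that $y=G_k(\psi)$ is finite. Let
\[
  Y=\sum_{u\in\T_k}\Big(b\wedge\sum_{\ell\in L_u}\psi^\circ(V(u)-y+\ell+v)\Big).
\]
By \eqref{eq:sub}, the mean $\mu$ of $Y$ is at least $1+\eta$. The terms of
$Y$ are independent and lie in $[0,b]$, so its variance is at most $b\mu$.
Chebyshev's inequality gives
\[
  \P(Y<1\mid\calF_k)\le\frac{b\mu}{(\mu-1)^2}\le\frac{b(1+\eta)}{\eta^2}.
\]

Suppose now that $Y\ge1$. Give each child $z$ the mass
$\tilde\psi(V(z)-y+v)$, and call it \emph{heavy} if this mass is at least
$1/\phi(k+1)$. The heavy children have total mass at least $Y\ge1$. If all
of them are selected, then $\T_{k+1}$ has mass at least $1$. If one of them
is discarded, then $\phi(k+1)$ children are selected, none of them to its
left. They are all heavy, so again $\T_{k+1}$ has mass at least $1$. In both
cases $G_{k+1}(\tilde\psi)\ge y-v$.
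\end{proof}

We now turn the test functions into weights. Fix $\lambda>\kappa$ and
$\epsilon\in(0,1/3]$, and let $s$ be the profile of
Lemma~\ref{lem:test}(ii). For an interval $I$, the running maximum
$\psi_I(x)=\sup_{y\le x}s_I(y)$ is a weight, and
\begin{equation}\label{eq:psi}
  s_I(x)\le\psi_I(x)\le e^x,\qquad \psi_I(x)\le e^{\max I}\,\ind{x\ge\min I}.
\end{equation}
Call $I$ \emph{admissible at time $k$} if
$I\subset[-(1-\epsilon)h_k,-\epsilon h_k]$ and $|I|\ge\epsilon h_k$.

\begin{lemma}\label{lem:window}
There is $k_0$ such that for all $k\ge k_0$, all $I$ admissible at time $k$
and all $J$ close to $I$,
\[
  \P\big(G_{k+1}(\psi_J)<G_k(\psi_I)-\lambda|I|^{-2}\big)\le e^{-\epsilon h_k/3}.
\]
\end{lemma}

\begin{proof}
Write $h=h_k$. We check \eqref{eq:sub} with $\psi=\psi_I$,
$\tilde\psi=\psi_J$, $v=\lambda|I|^{-2}$ and $b=2e^{-\epsilon h/2}$. We take
$k$ large, so that in particular $e^v\le2$. Let $x\in I$ and
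$S=\sum_{\ell\in L}\psi^\circ(x+\ell+v)$. We show that each of the two
truncations in \eqref{eq:sub} costs $e^xo(h^{-2})$, uniformly in $I$, $J$
and $x$.

For the cutoff at $1/\phi(k+1)$, we claim that
$\psi^\circ(y)\ge s_J(y)-Ce^{y-\epsilon h}$ for all $y\in\R$. Outside $J$
this holds because $s_J\le0$. For $y\in J$ we have $y\ge-(1-\epsilon)h-1$, so
the cutoff removes at most $1/\phi(k+1)\le2e^{-h}\le Ce^{y-\epsilon h}$. With
Lemma~\ref{lem:test}(ii) and $|I|\le h$, this gives
\[
  \E[S]\ge s_I(x)+e^x\big(ch^{-2}-Ce^{-\epsilon h}\big).
\]

For the truncation at $b$, let $\Lambda=\sum_{\ell\in L}e^\ell$. For each
$\ell\in L$ we have $\log\Lambda=\ell+\log\sum_{\ell'\in L}e^{\ell'-\ell}$.
Hence
\[
  \Lambda(\log\Lambda)^2\le2\sum_{\ell\in L}\ell^2e^\ell
  +2\sum_{\ell\in L}e^\ell\Big(\log\sum_{\ell'\in L}e^{\ell'-\ell}\Big)^2,
\]
which is integrable by \eqref{eq:crit} and \eqref{eq:int}. Since
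$S\le2e^x\Lambda\le2e^{-\epsilon h}\Lambda$, the event $S>b$ requires
$\log\Lambda>\epsilon h/2$. Therefore
\[
  \E[S]-\E[b\wedge S]\le2e^x\,\E\big[\Lambda\ind{\log\Lambda>\epsilon h/2}\big]
  =e^xo(h^{-2}).
\]

Put $\eta=ch^{-2}/2$. For large $k$ and all $x\in I$, we have shown that
\[
  \E[b\wedge S]\ge s_I(x)+\eta e^x\ge(1+\eta)s_I(x).
\]
The bound $\E[b\wedge S]\ge(1+\eta)s_I(x)$ also holds for $x\notin I$, where
$s_I(x)\le0$. Its left side is non-decreasing in $x$, so we may replace
$s_I$ by its running maximum $\psi_I$. This is \eqref{eq:sub}.
Lemma~\ref{lem:step} bounds the probability by $Ch^4e^{-\epsilon h/2}$, which
is at most $e^{-\epsilon h/3}$ for large $k$.
\end{proof}

\subsection{Individuals of intermediate rank}

A wide window gives the best speed in Lemma~\ref{lem:window}, while a narrow
one tells where the individuals are. We therefore keep the window wide for
most of the time, and shrink it shortly before time $n$.

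\begin{lemma}\label{lem:inter}
For every $\beta\in(0,1)$, almost surely,
\[
  \liminf_{n\to\infty}n^{-1/3}Q_n\big(\phi(n)^\beta\big)\ge-\gamma-\beta a.
\]
\end{lemma}

\begin{proof}
Take $\lambda>\kappa$, and $\epsilon>0$ such that
$\epsilon\le\beta\le1-2\epsilon$. Let
\[
  A_0=[-1+\epsilon,-\epsilon],\qquad A_1=[-\beta-\epsilon,-\beta],
\]
and define $A_t$ for $t\in[0,1]$ by linear interpolation of the endpoints.
Each interval $h_kA_t$ is admissible at time $k$. We write
$G_k^t=G_k(\psi_{h_kA_t})$.

If $|t'-t|\le k^{-9/10}$, the endpoints of $h_{k+1}A_{t'}$ and of $h_kA_t$
differ by at most
\[
  h_{k+1}-h_k+h_kk^{-9/10}=O(k^{-17/30})=o(h_k^{-3/2}).
\]
So for all large $k$ and all such $t,t'\in[0,1]$, Lemma~\ref{lem:window}
gives
\begin{equation}\label{eq:move}
  \P\big(G_{k+1}^{t'}<G_k^t-\lambda(|A_t|h_k)^{-2}\big)\le e^{-\epsilon h_k/3}.
\end{equation}

First take $t=t'=0$. By the Borel--Cantelli lemma, almost surely,
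\[
  G_{k+1}^0\ge G_k^0-\frac{\lambda}{(1-2\epsilon)^2h_k^2}
  \qquad\text{for all large }k.
\]
Moreover, $\psi_{h_kA_0}\ge s(\frac12)e^{-h_k/2}$ on $[-h_k/2,\infty)$. Hence
$G_k^0$ is finite as soon as $\#\T_k\ge e^{h_k/2}/s(\frac12)$, which holds
for all large $k$ by Lemma~\ref{lem:size}. Summing the increments and using
\eqref{eq:h}, we obtain
\begin{equation}\label{eq:wide}
  \liminf_{n\to\infty}n^{-1/3}G_n^0\ge-\frac{3\lambda}{(1-2\epsilon)^2a^2}
  \qquad\text{a.s.}
\end{equation}

Next let $d=\lceil n^{9/10}\rceil$. Apply \eqref{eq:move} with $k=n-d+i$,
$t=i/d$ and $t'=(i+1)/d$, for $0\le i<d$. The probabilities of these $d$
events add up to at most $de^{-\epsilon h_{n-d}/3}$, which is summable in
$n$. So almost surely, for all large $n$,
\begin{equation}\label{eq:narrow}
  G_n^1\ge G_{n-d}^0-d\lambda(\epsilon h_{n-d})^{-2}=G_{n-d}^0-O(n^{7/30}).
\end{equation}

By \eqref{eq:psi}, the weight $\psi_{h_nA_1}$ is bounded by $e^{-\beta h_n}$
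and vanishes to the left of $-(\beta+\epsilon)h_n$. Since
$\sum_{u\in\T_n}\psi_{h_nA_1}(V(u)-G_n^1)\ge1$, at least
$e^{\beta h_n}\ge\phi(n)^\beta$ terms of this sum are non-zero. Thus
\[
  Q_n\big(\phi(n)^\beta\big)\ge G_n^1-(\beta+\epsilon)h_n.
\]
Combine this with \eqref{eq:wide} and \eqref{eq:narrow}, noting that $d=o(n)$
and $7/30<1/3$. Then let $\epsilon\to0$ and $\lambda\to\kappa$.
\end{proof}

\subsection{The extremal individuals}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
We have $je^{Q_n(j)}\le W_n$ for all $j\ge1$, so
Proposition~\ref{prop:upper} gives the upper bound for every
$\beta\in[0,1]$. The lower bound for $\beta\in(0,1)$ is
Lemma~\ref{lem:inter}. As $Q_n(1)\ge Q_n(\phi(n)^\beta)$, letting $\beta\to0$
gives the lower bound for $\beta=0$.

It remains to bound $Q_n(\phi(n))$ from below. We do so by letting a group
of about $\phi(n)^\beta$ individuals, with $\beta$ near $1$, multiply until
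it fills the population. By \eqref{eq:rep} and monotone convergence, there
are $R>0$ and $\rho>1$ such that
\[
  \E\big[R\wedge\#\{\ell\in L:\ell\ge-R\}\big]\ge\rho^2.
\]
Note that $Q_k(j)=G_k(j^{-1}\mathbf 1_{[0,\infty)})$. If $j\ge1$ and
$\rho j\le\phi(k+1)$, then \eqref{eq:sub} holds with
\[
  \psi=j^{-1}\mathbf 1_{[0,\infty)},\quad
  \tilde\psi=\psi^\circ=\psi/\rho,\quad v=R,\quad
  b=\frac{R}{\rho j},\quad\eta=\rho-1.
\]
For such $j$, Lemma~\ref{lem:step} therefore gives
\begin{equation}\label{eq:grow}
  \P\big(Q_{k+1}(\rho j)<Q_k(j)-R\big)\le C/j.
\end{equation}

Fix $\beta\in(0,1)$. Let $d=1+\lceil(1-\beta)\log\phi(n)/\log\rho\rceil$, and
put $j_k=\rho^{k-n}\phi(n)$ for $n-d\le k\le n$. As $d=O(h_n)$, \eqref{eq:h}
shows that $\phi(n-d)\ge\phi(n)/\rho$ for large $n$. Consequently
\[
  j_k\le\phi(k)\quad\text{for }n-d\le k\le n,\qquad
  \rho^{-2}\phi(n)^\beta\le j_{n-d}\le\phi(n-d)^\beta.
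\]
Apply \eqref{eq:grow} with $j=j_k$ for $n-d\le k<n$. The probabilities add up
to at most $C\phi(n)^{-\beta}$, which is summable in $n$. So almost surely,
for all large $n$,
\[
  Q_n(\phi(n))\ge Q_{n-d}(j_{n-d})-Rd\ge Q_{n-d}\big(\phi(n-d)^\beta\big)-Rd.
\]
By Lemma~\ref{lem:inter},
\[
  \liminf_{n\to\infty}n^{-1/3}Q_n(\phi(n))
  \ge-\gamma-\beta a-\frac{(1-\beta)aR}{\log\rho}\qquad\text{a.s.}
\]
Letting $\beta\to1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $M_n=Q_n(1)$, and $m_n=Q_n(\phi(n))$ whenever the latter is finite.
Apply Theorem~\ref{thm:ranks} with $\beta=0$ and $\beta=1$, recalling that
$\gamma=3\pi^2\sigma^2/(2a^2)$.
\end{proof}

We close with a remark on the shape of the population. In
Theorem~\ref{thm:ranks}, the position $Q_n(\phi(n)^\beta)$ is monotone in
$\beta$ and the limit is continuous, so the convergence is almost surely
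uniform in $\beta$. In other words,
\[
  \max_{1\le j\le\phi(n)}
  \Big|Q_n(j)+\log j+\frac{3\pi^2\sigma^2}{2a^2}n^{1/3}\Big|=o(n^{1/3})
  \qquad\text{a.s.}
\]

\end{document}
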